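# Well-Posedness of the 3D Peskin Problem by a Blow-up Argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of García-Juárez, Kuo, Mori and Strain that the fully nonlinear 3D Peskin problem is locally well-posed in the little Hölder spaces $h^{1,\gamma}(\mathbb S^2)$, $0<\gamma<1$. The linear estimate is obtained by blowing up at a single point. No partition of unity, multiplier theorem, resolvent or heat kernel bound, or semigroup theory is used. A $C^2$ tension law suffices. Instant smoothing follows from the same estimate and rotation invariance.

## 1. Introduction

The Peskin problem describes an elastic membrane carried by the Stokes flow that its own tension generates. It originates in the immersed boundary method [Pe]. García-Juárez, Kuo, Mori and Strain [GKMS] formulated the three-dimensional problem and proved that it is locally well-posed for general tension laws. Most of their work goes into the linearized operator, which is nonlocal, matrix valued, and has only Hölder continuous coefficients. We show that this operator can be treated by a compactness argument, which uses little more than the positivity of its frozen symbol.

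### 1.1. Description of the problem

The membrane is parametrized by $X(\cdot,t):\mathbb S^2\to\mathbb R^3$. With the Stokeslet and the stress
$$G(w)=\frac1{8\pi}\Big(\frac{I}{|w|}+\frac{w\otimes w}{|w|^3}\Big),\qquad \sigma(P)=\mathcal T(|P|)\frac{P}{|P|},$$
where $|P|$ is the Frobenius norm, the evolution is
$$\partial_tX(x)=\int_{\mathbb S^2}G(X(x)-X(y))\,\nabla_{\mathbb S^2}\cdot\sigma(\nabla_{\mathbb S^2}X)(y)\,dy .$$
As in [GKMS, Section 2], this is understood after an integration by parts:
$$\partial_tX=F(X),\qquad F(X)(x)=-\,\mathrm{p.v.}\!\int_{\mathbb S^2}\nabla_{\mathbb S^2,y}\big[G(X(x)-X(y))\big]\cdot\sigma(\nabla_{\mathbb S^2}X(y))\,dy.\tag{1.1}$$
Degeneracy and self-intersection are excluded by the arc-chord condition
$$|X|_*:=\inf_{x\ne y}\frac{|X(x)-X(y)|}{|x-y|}>0 .$$

### 1.2. Main results

Let $h^{k,\gamma}$ be the closure of $C^\infty(\mathbb S^2)$ in $C^{k,\gamma}(\mathbb S^2)$, and let $h^\gamma=h^{0,\gamma}$.

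**Definition 1.1.** A *strong solution* with initial data $X_0$ is a function $X\in C([0,T];C^{1,\gamma})\cap C^1([0,T];C^\gamma)$ such that $X(0)=X_0$, $|X(t)|_*>0$ on $[0,T]$, and (1.1) holds on $(0,T]$.

**Theorem 1.2.** *Let $0<\gamma<1$, and let $\mathcal T\in C^2(0,\infty)$ satisfy $\mathcal T>0$ and $\mathcal T'\ge0$. For every $X_0\in h^{1,\gamma}$ with $|X_0|_*>0$ there is $T>0$ such that (1.1) has a unique strong solution on $[0,T]$ with initial data $X_0$, and*
$$X\in C([0,T];h^{1,\gamma})\cap C^1([0,T];h^\gamma).$$
*The same $T$ works for all data in an $h^{1,\gamma}$-neighborhood of $X_0$, and there the solution is a Lipschitz function of the data.*

This contains [GKMS, Theorem 1.2], where $\mathcal T\in C^3$ is assumed.

The idea is as follows. The theorem reduces, by a contraction, to a Schauder estimate for $\partial_t-F'(X_0)$ on short time intervals. If that estimate fails, the Hölder seminorm of the gradient concentrates at some point and at a vanishing scale. Magnifying there turns the sphere into a plane and freezes all coefficients at once. The Fourier transform then shows that the limit is constant, which contradicts the concentration. We pass to the limit in weak form, with the nonlocal operator acting on a fixed test function, so only absolutely convergent integrals occur.

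The same linear estimate gives smoothing.

**Theorem 1.3.** *Suppose in addition that $\mathcal T\in C^{n,\alpha}_{\rm loc}$, with $n\ge2$ and $0<\alpha\le1$. Then, for every $0<\beta<\alpha$, the solution satisfies*
$$X\in C((0,T];C^{n+1,\beta})\cap C^1((0,T];C^{n,\beta}).$$

For $\mathcal T\in C^3$, taking $n=2$ and $\alpha=1$ gives $X(t)\in C^{3,\beta}$ for all $\beta<1$. These are the spatial exponents of [GKMS, Theorem 1.3]. That theorem is printed with $X\in C^1((0,T];C^{n+1,\beta})$, but its proof bounds $\partial_tX$ with one derivative fewer than $X$. We prove the latter form and do not claim the extra derivative on $\partial_tX$. For smooth $\mathcal T$ the two statements agree.

### 1.3. Related results

The analysis of the two-dimensional problem began with [LT, MRS]. In three dimensions, the proof in [GKMS] shows that $F'(X_0)$ is sectorial and then applies an abstract theorem from [Lu]. It uses two layers of localization, commutator estimates, a Hölder multiplier theorem, and decay estimates for resolvent kernels. Chen, Hu and Nguyen [CHN1, CHN2] develop Schauder estimates for pseudodifferential systems from the fundamental solutions of the frozen operators. For smooth tension laws they reach Lipschitz data close to smooth maps. Global stability of the sphere under small Lipschitz perturbations is proved in [GHKMZ] for the Hookean law. We do not recover these critical results.

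The tools used here have earlier sources.

- Schauder estimates by blow-up are due to Simon [Si]. For scalar nonlocal parabolic equations, see [Se, FR, DZ].
- Contraction in little Hölder spaces goes back to Da Prato and Grisvard [DG].
- Smoothing from invariance is a version of Angenent's parameter trick [An]. See [Pr, EP] for moving surfaces and Stokes flow.
- The rotation fields of Section 2 are also used in [GHKMZ].
- From [GKMS] we keep the classical splitting in Lemma 3.1, the Fourier computation in Lemma 4.1, and the idea of deforming the operator to the Laplace single layer on the sphere. All are proved below.

Our contribution is the blow-up argument for the Peskin operator in Sections 4 and 5, and the resulting shortening of the whole proof.

### 1.4. Outline

Section 2 fixes notation. Section 3 shows that $F$ is $C^1$. Section 4 identifies the frozen operator and proves a Liouville lemma for it. Theorems 1.2 and 1.3 are proved in Sections 5 and 6.

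## 2. Preliminaries

### 2.1. Notation

Repeated indices are summed, and a prime denotes the Fréchet derivative. We write $\|\cdot\|_\gamma$ and $\|\cdot\|_{1,\gamma}$ for the Hölder norms and $[\cdot]_\gamma$ for the seminorm. We use the elementary facts that $h^\gamma$ is an algebra, that $C^{k,\beta}\subset h^{k,\gamma}$ for $\beta>\gamma$, and that $\|u\|_{C^1}\le\varepsilon\|u\|_{1,\gamma}+C_\varepsilon\|u\|_\infty$. For a compact interval $J$, set
$$\mathbb F(J)=C(J;h^\gamma),\qquad \mathbb E(J)=C(J;h^{1,\gamma})\cap C^1(J;h^\gamma).$$
Let $\mathbb E_0(J)$ consist of the elements of $\mathbb E(J)$ that vanish at the left endpoint. The set $\mathcal O=\{X\in h^{1,\gamma}:|X|_*>0\}$ is open.

### 2.2. Rotation fields

Let $R^i_\theta$ be the rotation by angle $\theta$ about $e_i$, and let $\Omega_i=(e_i\times x)\cdot\nabla_{\mathbb S^2}$ be its generator, $i=1,2,3$. These fields are divergence free and span every tangent plane. They satisfy
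$$\nabla_{\mathbb S^2}u\cdot\nabla_{\mathbb S^2}w=\Omega_iu\,\Omega_iw,\qquad \Delta_{\mathbb S^2}=\Omega_i\Omega_i.\tag{2.1}$$
We write $\Omega X$ for the matrix with columns $\Omega_iX$. For a matrix field $Z$ with columns $Z_i$, we write $\Omega\cdot Z=\Omega_iZ_i$.

Rotations act continuously on $h^\gamma$, by density of smooth functions, and $u\circ R^i_\theta-u=\int_0^\theta(\Omega_iu)\circ R^i_\vartheta\,d\vartheta$. Hence
$$u\in C(J;h^{k,\gamma})\iff R\mapsto u\circ R\ \text{ is of class }C^k\text{ from }SO(3)\text{ to }\mathbb F(J).\tag{2.2}$$

### 2.3. The equal-area chart

We need only one chart, Lambert's:
$$p(z)=\Big(z\sqrt{1-|z|^2/4},\ |z|^2/2-1\Big),\qquad z\in\mathbb R^2,\ |z|<2.$$
It is a diffeomorphism onto the sphere minus a point, it preserves area, and $|p(z)-p(0)|=|z|$.

## 3. Calculus estimates

Let $\mathcal K$ be the Banach space of $3\times3$ matrix kernels $g(x,y)$, defined for $x\ne y$ in $\mathbb S^2$, such that
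$$|x-y|\,g,\qquad |x-y|^2\,\Omega^xg,\qquad |x-y|^2\,\Omega^yg,\qquad |x-y|^3\,\Omega^x\Omega^yg\tag{3.1}$$
are bounded and continuous. Its norm is the sum of the four suprema. For $g\in\mathcal K$, define
$$S_g\phi(x)=\int g(x,y)\phi(y)\,dy,\qquad N_gZ(x)=\int\Omega_i^yg(x,y)\big(Z_i(x)-Z_i(y)\big)\,dy.$$
For smooth $Z$, integration by parts gives $N_gZ=S_g(\Omega\cdot Z)$.

**Lemma 3.1.** *The operator $N_g$ is bounded on $C^\gamma$ and on $h^\gamma$, with norm at most $C_\gamma\|g\|_{\mathcal K}$.*

*Proof.* Normalize $\|g\|_{\mathcal K}=[Z]_\gamma=1$, write $K=\Omega^yg$, and omit the index $i$. Clearly $|N_gZ|\le C$. Let $d=|x-x'|\le1/2$ and $B=\{y:|y-x|<2d\}$. Then
$$\begin{aligned}N_gZ(x)-N_gZ(x')={}&\int_BK(x,y)(Z(x)-Z(y))\,dy-\int_BK(x',y)(Z(x')-Z(y))\,dy\\&+\Big(\int_{B^c}K(x,y)\,dy\Big)(Z(x)-Z(x'))\\&+\int_{B^c}\big(K(x,y)-K(x',y)\big)(Z(x')-Z(y))\,dy.\end{aligned}$$
The first two terms are $O(d^\gamma)$. So is the third, because the divergence theorem bounds the integral in parentheses by $\int_{\partial B}|g|\le C$. The last term is at most $Cd\int_{B^c}|x-y|^{\gamma-3}dy\le Cd^\gamma$.

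This proves the bound on $C^\gamma$. Applied with a larger exponent, it shows that $N_g$ maps smooth fields into $h^\gamma$. The claim on $h^\gamma$ follows by density. ∎

**Lemma 3.2.** *Suppose that $g\in\mathcal K$ satisfies*
$$g(x,y)=g(y,x)^T,\qquad |(\Omega^x+\Omega^y)g|\le C|x-y|^{\gamma-2}.\tag{3.2}$$
*If $\phi$ is smooth, then $S_g\phi\in C^1$ and*
$$\Omega_iS_g\phi=S_g\Omega_i\phi+\int(\Omega_i^x+\Omega_i^y)g(\cdot,y)\,\phi(y)\,dy.\tag{3.3}$$
*Moreover, for every $Z\in h^\gamma$ and every constant matrix $c$,*
$$\int N_gZ\cdot\phi=-\int(Z-c):\Omega S_g\phi.\tag{3.4}$$

*Proof.* Differentiate $S_g\phi(R^i_\theta x)=\int g(R^i_\theta x,R^i_\theta y)\phi(R^i_\theta y)\,dy$ under the integral, as (3.2) permits. This gives (3.3), whose right side is continuous. For smooth $Z$, (3.4) follows from $N_gZ=S_g(\Omega\cdot(Z-c))$ and the symmetry of $S_g$. Lemma 3.1 extends it to $h^\gamma$. ∎

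Set $g_X(x,y)=G(X(x)-X(y))$ and $N[X]=N_{g_X}$. If $X\in\mathcal O$, then $g_X$ satisfies (3.2), since
$$(\Omega^x+\Omega^y)g_X=G'(X(x)-X(y))\,(\Omega X(x)-\Omega X(y)).$$

**Proposition 3.3.** *The map $X\mapsto N[X]$ is smooth from $\{X\in C^1:|X|_*>0\}$ to the bounded operators on $h^\gamma$. On $\mathcal O$ we have $F(X)=N[X]\sigma(\Omega X)$. The map $F:\mathcal O\to h^\gamma$ is $C^1$, with*
$$F'(X)Y=N[X]\big(\sigma'(\Omega X)\Omega Y\big)+\big(N'[X]Y\big)\sigma(\Omega X).\tag{3.5}$$

*Proof.* Let $q=(X(x)-X(y))/|x-y|$. By homogeneity, the four functions (3.1) for $g_X$ are
$$G(q),\qquad G'(q)\Omega X(x),\qquad -G'(q)\Omega X(y),\qquad -G''(q)\big(\Omega X(x),\Omega X(y)\big).$$
In the supremum norm, $q$ and $\Omega X$ are bounded linear functions of $X\in C^1$, and $|q|\ge|X|_*$. Hence $X\mapsto g_X\in\mathcal K$ is smooth, and Lemma 3.1 gives the first claim.

By (2.1), the formula for $F$ follows once $\mathrm{p.v.}\int\Omega^y_ig_X\,dy=0$. The integral over $|y-x|>\varepsilon$ equals an integral over the circle $|y-x|=\varepsilon$, with conormal $\nu$. Up to $o(1/\varepsilon)$, its integrand is $G(\varepsilon\,dX(x)\nu)\,(e_i\times x)\cdot\nu$, which is odd in $\nu$. So the integral tends to zero.

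Finally, for $b\in C_c^1$ the mean value formula gives
$$[b(P)-b(Q)]_\gamma\le\|b'\|_\infty[P-Q]_\gamma+\omega(\|P-Q\|_\infty)[Q]_\gamma,$$
where $\omega$ is the modulus of continuity of $b'$. Thus $P\mapsto b(P)$ is continuous on $C^\gamma$, and it preserves $h^\gamma$ by density. Apply this to $\sigma$ and $\sigma'$, cut off outside a neighborhood of the range of $\Omega X$, which avoids $0$. Since $\sigma(P+H)-\sigma(P)=\int_0^1\sigma'(P+\theta H)H\,d\theta$, the map $X\mapsto\sigma(\Omega X)$ is $C^1$ from $\mathcal O$ to $h^\gamma$. ∎

## 4. Frozen-coefficient operator

Fix $X_0\in\mathcal O$. For $s\in[0,1]$, put
$$g_s=s\,g_{X_0}+(1-s)\frac{I}{|x-y|},\qquad a_s=s\,\sigma'(\Omega X_0)+(1-s)\,\mathrm{Id}.$$
Uniformly in $s$, the kernels $g_s$ are bounded in $\mathcal K$ and satisfy (3.2), and the coefficients $a_s$ are bounded in $h^\gamma$.

Throughout this section we are given sequences $s_k\to s$, $0<r_k\to0$, and $R_k\to R$ in $SO(3)$. Define
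$$p_k(z)=R_kp(r_kz)\quad(|z|<2/r_k),\qquad x_k=p_k(0),\qquad x_*=Rp(0).$$
In the chart $R_kp$, the field $\Omega_i$ has the form $v_i^k\cdot\nabla$. The $v^k_i$ are bounded in $C^1$ on the unit disc, and $v_i^k(0)\to v_i$, where $v_1,v_2,v_3$ span $\mathbb R^2$. The frozen objects are
$$D_i=v_i\cdot\nabla,\qquad a=a_s(x_*),\qquad \Gamma(z)=s\,G(Az)+(1-s)\frac I{|z|},$$
where $A$ is the differential of $X_0\circ Rp$ at $0$. It is injective by the arc-chord condition. We use $DU$ and $D\cdot Z$ in the same way as $\Omega X$ and $\Omega\cdot Z$.

### 4.1. The symbol

Let $m(\xi)$ be the symbol of $U\mapsto-D\cdot(aDU)$.

**Lemma 4.1.** *For $\xi\ne0$, the matrices $\widehat\Gamma(\xi)$ and $m(\xi)$ are smooth, symmetric and positive definite. They are homogeneous of degrees $-1$ and $2$.*

*Proof.* Write $A=QB$, with $Q^TQ=I_2$ and $B$ invertible. In $\mathbb R^2$ the Fourier transform of $1/|z|$ is $2\pi/|\xi|$. Also $z\otimes z/|z|^3=I_2/|z|-\nabla^2|z|$ and $\Delta|z|=1/|z|$. Therefore $G(Qz)$ has Fourier transform
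$$\frac1{4|\xi|}\Big(I+Q\Big(I_2-\frac{\xi\otimes\xi}{|\xi|^2}\Big)Q^T\Big),$$
which is positive definite. The substitution $z\mapsto Bz$ and the convex combination with $I/|z|$ preserve the stated properties.

The map $\sigma'(P)$ is symmetric, and
$$H:\sigma'(P)H=\frac{\mathcal T(|P|)}{|P|}\Big(|H|^2-\frac{(P:H)^2}{|P|^2}\Big)+\mathcal T'(|P|)\frac{(P:H)^2}{|P|^2}.$$
This is positive unless $H$ is a multiple of $P$. Now $w\cdot m(\xi)w=H:aH$ with $H=w\otimes(v_i\cdot\xi)_{i=1}^3$. For $w\neq0$ this matrix has rank one, whereas $P=\Omega X_0(x_*)$ has rank two. ∎

### 4.2. A Liouville lemma

**Lemma 4.2.** *Let $U\in C^1(\mathbb R^2;\mathbb R^3)$ satisfy $|\nabla U(z)|\le C|z|^\gamma$. Suppose that for every $u\in C_c^\infty(\mathbb R^2\times\mathbb R;\mathbb R^3)$, with $\varphi=D\cdot(aDu)$,*
$$\Big|\int U\cdot\varphi(\cdot,0)\,dz\Big|\le C\int_{-\infty}^0\int|z|^\gamma\,\big|D(\partial_tu+\Gamma*\varphi)\big|\,dz\,dt,\tag{4.1}$$
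*where $C$ is independent of $u$ and the convolution is in $z$. Then $U$ is constant.*

*Proof.* The map $u\mapsto D\Gamma*\varphi$ is a Fourier multiplier that is homogeneous of degree $2$ and smooth away from $0$. Its derivatives of order at most $3$ are locally integrable in $\mathbb R^2$. Hence $(1+|z|)^3(1+t^2)|D\Gamma*\varphi|$ is bounded by a Schwartz seminorm of $u$. Since $\gamma<1$, (4.1) extends by density to all Schwartz functions $u$.

Given $\widehat\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$, take
$$\widehat u(\xi,t)=e^{t\,\widehat\Gamma(\xi)m(\xi)}\,\widehat\psi(\xi),$$
cut off smoothly in $t>0$. The matrix $\widehat\Gamma m$ is similar to the positive definite matrix $m^{1/2}\widehat\Gamma m^{1/2}$. So $\widehat u$ and its derivatives decay exponentially as $t\to-\infty$, and $u$ is a Schwartz function.

For $t\le0$ we have $\partial_tu+\Gamma*\varphi=0$. Applying (4.1) to the real and imaginary parts of $u$ gives $\int U\cdot\varphi(\cdot,0)=0$. Here $\widehat\varphi(\cdot,0)=-m\widehat\psi$ is an arbitrary element of $C_c^\infty(\mathbb R^2\setminus\{0\})$. Thus $\widehat U$ is supported at the origin, and $U$ is a polynomial. The bound $|\nabla U|\le C|z|^\gamma$ forces $\nabla U=0$. ∎

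### 4.3. Convergence of the potentials

**Lemma 4.3.** *Let $\varphi\in C_c^\infty(\{|z|<L\};\mathbb R^3)$ have mean zero. For large $k$, set*
$$\phi_k=\varphi\circ p_k^{-1},\qquad H_k=(\Omega S_{g_{s_k}}\phi_k)\circ p_k,$$
*both extended by zero. Then $H_k\to D\Gamma*\varphi$ pointwise, and $|H_k(z)|\le C_L\|\varphi\|_{C^1}(1+|z|)^{-3}$.*

*Proof.* For $z,w$ in a bounded set and $k$ large, $|p_k(z)-p_k(w)|$ is comparable to $r_k|z-w|$. By (3.2) and (3.3), the $i$-th column of $H_k(z)$ is
$$\int r_k\,g_{s_k}(p_k(z),p_k(w))\,\big(v_i^k(r_kw)\cdot\nabla\big)\varphi(w)\,dw+O(r_k^\gamma\|\varphi\|_\infty).$$
The kernel $r_kg_{s_k}(p_k(z),p_k(w))$ is bounded by $C/|z-w|$. It tends to $\Gamma(z-w)$, because $X_0\in C^1$ and $G$ is homogeneous of degree $-1$. Dominated convergence gives the limit, and also the bound for $|z|\le2L$.

For $2L\le|z|<2/r_k$, put $x=p_k(z)$, so that $|x-x_k|=r_k|z|$. The function $\phi_k$ has mean zero and is supported in $|y-x_k|\le r_kL$. Hence
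$$|H_k(z)|=\Big|\int\big(\Omega^xg_{s_k}(x,y)-\Omega^xg_{s_k}(x,x_k)\big)\phi_k(y)\,dy\Big|\le C\,\frac{r_kL}{(r_k|z|)^3}\,r_k^2\|\varphi\|_{L^1},$$
which is the required bound. ∎

## 5. Local well-posedness

Theorem 1.2 rests on the following linear result.

**Proposition 5.1.** *For each $X_0\in\mathcal O$ there are $\tau,M>0$ such that, whenever $|J|\le\tau$, the operator $\partial_t-F'(X_0):\mathbb E_0(J)\to\mathbb F(J)$ is invertible and its inverse has norm at most $M$.*

*Proof of Theorem 1.2.* Let $\Lambda=\partial_t-F'(X_0)$. Choose $\rho>0$ so that the ball $\|X-X_0\|_{1,\gamma}\le\rho$ lies in $\mathcal O$ and $\|F'(X)-F'(X_0)\|\le1/(2M)$ on it. For $T\le\tau$, let $\mathcal B$ be the closed ball of radius $\rho$ about $X_0$ in $C([0,T];h^{1,\gamma})$. A function $X\in\mathcal B$ belongs to $\mathbb E([0,T])$ and solves (1.1) with data $X_1\in h^{1,\gamma}$ exactly when it is a fixed point of
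$$\Psi(X)=X_1+\Lambda^{-1}\big(F(X)-F'(X_0)(X-X_1)\big).$$
By the choice of $\rho$, the map $\Psi$ has Lipschitz constant at most $1/2$ on $\mathcal B$. Moreover,
$$\sup_{[0,T]}\|\Psi(X_0)-X_0\|_{1,\gamma}\le\sup_{[0,T]}\|\Lambda^{-1}F(X_0)\|_{1,\gamma}+C\|X_1-X_0\|_{1,\gamma}.$$
Here $\Lambda^{-1}F(X_0)$ is the restriction of a fixed element of $\mathbb E_0([0,\tau])$. So the right side is at most $\rho/2$ when $T$ and $\|X_1-X_0\|_{1,\gamma}$ are small. Then $\Psi$ maps $\mathcal B$ into itself and has a unique fixed point. Since $\Psi$ is Lipschitz in $X_1$, so is the fixed point, first in $\mathcal B$ and then, by the equation, in $\mathbb E([0,T])$.

For uniqueness, note that any two strong solutions belong to the space $\mathbb E([0,T])$ with exponent $\gamma/2$. Suppose they agree on $[0,t_*]$ with $t_*<T$. Apply the construction above at time $t_*$, with exponent $\gamma/2$. On a short interval both solutions lie in $\mathcal B$ and are fixed points of the same contraction, so they agree beyond $t_*$. Hence they agree on $[0,T]$. ∎

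*Proof of Proposition 5.1.* Define
$$\mathcal L_sY=N_{g_s}(a_s\Omega Y)+s\,(N'[X_0]Y)\,\sigma(\Omega X_0).$$
By (3.5), $\mathcal L_1=F'(X_0)$. By Proposition 3.3, the last term is bounded in $h^\gamma$ by $C\|Y\|_{C^1}$. We claim that there are $\tau,M$ such that
$$\|Y\|_{\mathbb E(J)}\le M\|(\partial_t-\mathcal L_s)Y\|_{\mathbb F(J)}\qquad\text{for } Y\in\mathbb E_0(J),\ |J|\le\tau,\ s\in[0,1].\tag{5.1}$$

*Step 1: concentration.* If (5.1) fails, there are $T_k\to0$, $s_k\in[0,1]$, and $Y_k\in\mathbb E_0([0,T_k])$ of norm one such that $\|(\partial_t-\mathcal L_{s_k})Y_k\|_{\mathbb F}\to0$. Since $|Y_k|\le T_k$, interpolation gives $\sup_t\|Y_k\|_{C^1}\to0$. Therefore
$$\partial_tY_k=N_{g_{s_k}}(a_{s_k}\Omega Y_k)+f_k,\qquad \sup_t\|f_k\|_\gamma\to0.\tag{5.2}$$
By Lemma 3.1, $1=\|Y_k\|_{\mathbb E}\le C\sup_t[\Omega Y_k]_\gamma+o(1)$. So there are $c>0$, times $t_k$, and points $x_k\ne x_k'$ with
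$$|\Omega Y_k(x_k',t_k)-\Omega Y_k(x_k,t_k)|\ge c\,r_k^\gamma,\qquad r_k=|x_k-x_k'|.\tag{5.3}$$
The left side tends to zero, so $r_k\to0$. Choose rotations with $R_kp(0)=x_k$. Along a subsequence, $s_k$ and $R_k$ converge, and we are in the setting of Section 4.

Extend $Y_k$ and $f_k$ by zero to negative times. Then $Y_k$ is Lipschitz in time, and (5.2) holds at all times up to $T_k$ except possibly $0$.

*Step 2: rescaling.* For $t\le0$, put
$$y_k(x,t)=Y_k(x,t_k+r_kt),\qquad w_k(\zeta,t)=y_k(R_kp(\zeta),t).$$
Uniformly in $t$, the $w_k$ are bounded in $C^{1,\gamma}$ of the unit disc and tend to zero in $C^1$ there. Define
$$\begin{aligned}U_k(z,t)&=r_k^{-1-\gamma}\big(w_k(r_kz,t)-w_k(0,t)-r_k\nabla w_k(0,t)z\big),\\ Z_k(z,t)&=r_k^{-\gamma}\big((a_{s_k}\Omega y_k)(p_k(z),t)-(a_{s_k}\Omega y_k)(x_k,t)\big),\end{aligned}$$
and extend $Z_k$ by zero to $|z|\ge2/r_k$. Since $|p_k(z)-x_k|=r_k|z|$,
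$$|Z_k(z,t)|\le C|z|^\gamma\qquad\text{on }\mathbb R^2\times(-\infty,0].\tag{5.4}$$
The functions $U_k$ and $\nabla U_k$ vanish at $z=0$, and $[\nabla U_k]_\gamma\le C$ on $|z|<1/r_k$. By Arzelà–Ascoli we may assume that $U_k(\cdot,0)\to U$ in $C^1_{\rm loc}$, with $|\nabla U|\le C|z|^\gamma$.

For any coefficients $b_k$ bounded in $C^\gamma$ of the unit disc,
$$\frac{(b_k\nabla w_k)(r_kz,t)-(b_k\nabla w_k)(0,t)}{r_k^\gamma}=b_k(0)\nabla U_k(z,t)+\frac{b_k(r_kz)-b_k(0)}{r_k^\gamma}\,\nabla w_k(r_kz,t).$$
The last term tends to zero uniformly for $t\le0$ and bounded $z$. In the chart $R_kp$, both $\Omega$ and $a_{s_k}\Omega$ have the form $b_k\nabla$.

Applied to $\Omega$, the identity turns (5.3) into $|DU(z_*)|\ge c$ for some $|z_*|=1$. Thus **$U$ is not constant**. Applied to $a_{s_k}\Omega$, it gives
$$Z_k-aDU_k\to0\qquad\text{uniformly for $t\le0$ and bounded $z$}.\tag{5.5}$$

*Step 3: the limit.* Let $u$ and $\varphi=D\cdot(aDu)$ be as in Lemma 4.2. Let $\phi_k$ and $H_k$ be associated with $\varphi(\cdot,t)$ as in Lemma 4.3. Since $\varphi(\cdot,t)$ is orthogonal to affine functions,
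$$\int_{\mathbb R^2}U_k\cdot\varphi\,dz=r_k^{-3-\gamma}\int_{\mathbb S^2}y_k\cdot\phi_k\,dx.$$
Differentiate in $t$ and use (5.2). Apply (3.4) with the constant matrix $(a_{s_k}\Omega y_k)(x_k,t)$, and subtract from $f_k$ its value at $x_k$, which is allowed because $\phi_k$ has mean zero. For almost every $t<0$ this gives
$$\frac d{dt}\int U_k\cdot\varphi\,dz=\int U_k\cdot\partial_t\varphi\,dz-\int Z_k:H_k\,dz+O\big(\sup_t[f_k]_\gamma\big).$$
By the symmetry of $a$ and (5.5), the first term on the right is
$$-\int aDU_k:D\partial_tu\,dz=-\int Z_k:D\partial_tu\,dz+o(1).$$
By Lemma 4.3 and dominated convergence, $\iint|z|^\gamma|H_k-D\Gamma*\varphi|\,dz\,dt\to0$. Now integrate over $t\le0$, recalling (5.4) and that $u$ has compact support:
$$\int U\cdot\varphi(\cdot,0)\,dz=-\int_{-\infty}^0\int Z_k:D(\partial_tu+\Gamma*\varphi)\,dz\,dt+o(1).$$
With (5.4), this yields (4.1). By Lemma 4.2, $U$ is constant, which contradicts Step 2. This proves (5.1).

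*Step 4: surjectivity.* The operators $\mathcal L_s$ depend continuously on $s$ in norm. By (5.1) and the method of continuity, it suffices to show that $\partial_t-\mathcal L_0$ is onto. Its range is closed by (5.1).

On smooth functions, $\mathcal L_0=S_{g_0}\Delta_{\mathbb S^2}$. The kernel $g_0$ is rotation invariant, so (3.3) shows that $S_{g_0}$ commutes with each $\Omega_i$, and hence with $\Delta_{\mathbb S^2}$. Thus $\mathcal L_0$ preserves the finite-dimensional space $V_\ell$ of $\mathbb R^3$-valued sums of spherical harmonics of degree at most $\ell$. Solving a linear ODE, we see that the range contains $C(J;V_\ell)$. The union of these spaces is dense in $\mathbb F(J)$, because polynomials are dense in $C^1(\mathbb S^2)$. ∎

## 6. Higher regularity

The proof uses the invariance $F(X\circ R)=F(X)\circ R$ for $R\in SO(3)$, which is evident from (1.1).

*Proof of Theorem 1.3.*

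*Step 1: one more derivative.* Fix $t_*\in(0,T]$. Let $J=[t_0,t_1]$, with $0<t_0<t_*$, be a neighborhood of $t_*$ in $(0,T]$. Apply Proposition 5.1 at $X(t_*)$. If $J$ is short enough, a Neumann series shows that $\partial_t-F'(X(\cdot)):\mathbb E_0(J)\to\mathbb F(J)$ is invertible.

For small $\theta$, the difference quotient $Q_\theta=(X\circ R^i_\theta-X)/\theta\in\mathbb E(J)$ solves
$$\partial_tQ_\theta=B_\theta Q_\theta,\qquad B_\theta=\int_0^1F'(X+\mu\theta Q_\theta)\,d\mu .$$
As $\theta\to0$, we have $B_\theta\to F'(X)$ in operator norm, uniformly on $J$, and $Q_\theta\to\Omega_iX$ in $\mathbb F(J)$. Passing to the limit in $(t-t_0)Q_\theta=(\partial_t-B_\theta)^{-1}Q_\theta$ gives
$$(t-t_0)\,\Omega_iX=(\partial_t-F'(X))^{-1}\,\Omega_iX\in\mathbb E_0(J).\tag{6.1}$$
Hence $X\in C((0,T];h^{2,\gamma})$. In particular, $X$ is continuous on $(0,T]$ with values in $h^{1,\beta}$, and so $\partial_tX=F(X)$ is continuous with values in $h^\beta$. We may therefore use the exponent $\beta$ in place of $\gamma$ from now on. Repeating the argument gives (6.1) in the corresponding spaces, and $X\in C((0,T];h^{2,\beta})$.

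*Step 2: induction.* Suppose that $X\in C((0,T];h^{k+1,\beta})$, where $1\le k\le n-1$. Composing (6.1) with a rotation gives
$$(t-t_0)\,(\Omega_iX)\circ R=\big(\partial_t-F'(X\circ R)\big)^{-1}\big[(\Omega_iX)\circ R\big].\tag{6.2}$$
We show that the right side is a $C^k$ function of $R$ with values in $\mathbb E(J)$.

For $j\le k+1$, the function $\sigma^{(j)}(\Omega X)$ is bounded in $C^{0,\alpha}$ on $J$, because $\mathcal T\in C^{n,\alpha}_{\rm loc}$ and $\Omega X$ is bounded in $C^1$. It is continuous in time with values in $C^0$, hence with values in $h^\beta$. By the chain rule, $\sigma(\Omega X)$ and $\sigma'(\Omega X)$ belong to $C(J;h^{k,\beta})$.

Next, we have the identities
$$\Omega(X\circ R)=((\Omega X)\circ R)\,R,\qquad \sigma(PR)=\sigma(P)R,\qquad \sigma'(PR)(HR)=(\sigma'(P)H)R.$$
Together with (2.2), they show that $(\Omega X)\circ R$, $\sigma(\Omega(X\circ R))$ and $\sigma'(\Omega(X\circ R))$ are $C^k$ in $R$ with values in $\mathbb F(J)$. Likewise $X\circ R$ is $C^k$ in $R$ with values in $C(J;C^1)$. By (3.5) and the smoothness of $N[\cdot]$, the operator $\partial_t-F'(X\circ R)$ is $C^k$ in $R$. So is its inverse, and hence so is the right side of (6.2).

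Differentiating (6.2) up to $k$ times at the identity, we find
$$(t-t_0)\,\Omega_iX\in C(J;h^{k+1,\beta})\cap C^1(J;h^{k,\beta}).$$
Since $t_*$ was arbitrary, $X\in C((0,T];h^{k+2,\beta})\cap C^1((0,T];h^{k+1,\beta})$. The case $k=n-1$ is the theorem. ∎
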